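\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sep}{\mathit{Sep}}
\newcommand{\env}{\mathit{env}}

\title{On the Optimality of Algorithms for Stochastic Separability,\\ with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we ask how fast one can compute the \emph{separable-probability} (SP) of $n$ red and $N\ge n$ blue stochastic points in $\R^d$, for fixed $d\ge 2$. The best known running time is $O(nN^{d-1})$, up to a logarithmic factor in the plane, and it was known to be optimal among witness-based algorithms. We give matching conditional lower bounds for arbitrary algorithms, in every dimension and for every polynomial relation between $n$ and $N$. In the unipoint model, saving a factor $N^{\varepsilon}$ would give a single $\delta>0$ such that every algebraic branching program of polynomial width and length $o(k^2/\log^2k)$ can be summed over $\{0,1\}^k$ in $O((2-\delta)^k)$ time. In the multipoint model, it would also refute the $d$-Orthogonal Vectors conjecture. These bounds assume neither the 3SUM hypothesis nor the Strong Exponential Time Hypothesis, both of which were recently refuted. In addition, we prove an unconditional $\Omega(nN^{d-1})$ bound for monotone arithmetic circuits and for inclusion--exclusion formulas. Finally, we obtain the tight conditional exponents $d-1$ for convex-hull membership probability and $d$ for the expected distance to a stochastic convex hull.
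\end{abstract}

\section{Introduction}
A set of red and blue points in $\R^d$ is linearly separable if some hyperplane has the two colors strictly on opposite sides. In fixed dimension this can be tested in linear time. The known algorithms are much slower once the data are uncertain. In the \emph{unipoint} model, every point is present independently with a given probability. In the \emph{multipoint} model, every uncertain point independently takes one of finitely many locations, or is absent. The \emph{separable-probability} (SP) is the probability that the resulting set is separable.

Fink, Hershberger, Kumar and Suri~\cite{FHKS} computed the SP of $N$ points in $O(N^d)$ time. Xue, Li and Janardan~\cite{XLJ} obtained $O(nN^{d-1})$ for $n$ red and $N\ge n$ blue points, with an extra logarithmic factor when $d=2$. They also proved that an algorithm which charges the separable outcomes to a list of witness hyperplanes needs $\Omega(nN^{d-1})$ of them. This leaves open whether an algorithm of another kind can do better. Bounds for restricted algorithms can mislead here: algebraic methods have just broken the quadratic barrier for 3SUM~\cite{AV26}, which was the evidence for the hardness of planar SP.

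We show that the exponent of~\cite{XLJ} is optimal unless exhaustive search can be beaten for a broad class of counting problems. Our contributions are the following.
\begin{enumerate}
\item[(1)] In the unipoint model, a polynomial improvement on $nN^{d-1}$, in any one dimension and any one regime $n=N^\alpha$, gives an exponential improvement for summing algebraic branching programs of nearly quadratic length over $\{0,1\}^k$. For example, one could count in $O((2-\delta)^k)$ time the accepted inputs of any Boolean branching program whose time--space product is $o(k^2/\log k)$ and whose space is $o(k)$. (See Section~\ref{sec:hard}.)
\item[(2)] Unconditionally, every monotone arithmetic circuit for SP has $\Omega(nN^{d-1})$ gates, even if it only approximates SP. Every inclusion--exclusion formula for SP has $\Omega(nN^{d-1})$ terms. (See Section~\ref{sec:uncond}.)
\item[(3)] In the multipoint model, a polynomial improvement also refutes the $d$-Orthogonal Vectors conjecture. In the plane this is the ordinary Orthogonal Vectors conjecture. (See Section~\ref{sec:multi}.)
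\item[(4)] The same consequences follow from improving the exponent $d$ for the expected separation-margin with one red point, the exponent $d$ for the expected distance to a stochastic convex hull (SCH), or the exponent $d-1$ for SCH membership probability. (See Sections~\ref{sec:esm} and~\ref{sec:app}.)
\end{enumerate}
The main text gives the constructions and statements. The proofs are in Appendix~\ref{app}.

\subsection{Related work}
Membership probability for stochastic convex hulls was introduced by Agarwal et al.~\cite{AHSYZ}. The closest earlier lower bounds are the witness-based bound of~\cite{XLJ} and the reduction from $k$-SUM in~\cite{FHKS}. The latter matched the upper bound for planar SP, but gives only about half of the exponent when $d$ is large. For the related problem of linear classification with fewest errors, Munteanu, Omlor and Phillips~\cite{MOP} obtain exponent about $d/2$ from $k$-SUM. They obtain exponent $d$ by assuming it for affine degeneracy testing, another problem on arrangements.

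Several standard hypotheses fell in 2026. The 3SUM hypothesis is false~\cite{AV26}, as is the $k$-SUM hypothesis for odd $k$~\cite{CIMY}. Fischer~\cite{Fis} moved many planar lower bounds to the detection of arithmetic progressions, but the four-term case has since been solved in subquadratic time; see~\cite{DPS}. Satisfiability of bounded-width CNF formulas has subexponential algorithms, and so does its counting version~\cite{ETH,cETH}. To our knowledge, none of these algorithms achieves the conclusions of Theorems~\ref{thm:main} and~\ref{thm:ov} below.

We use several known ideas. Placing points on parallel lines to encode linear relations goes back to Gajentaan and Overmars~\cite{GO}, and Fischer~\cite{Fis} uses any constant number of lines. Chen~\cite{Chen} used Chinese remaindering to pack Boolean vectors into few integer coordinates. Interpolation in counting reductions is due to Valiant~\cite{Val}. Lemma~\ref{lem:depth} adapts depth reduction for arithmetic circuits~\cite{AgV,Koi,GKKS} and Ben-Or's interpolation formula for symmetric polynomials. The passage from a Sidon property to a monotone lower bound follows Schnorr~\cite{Sch}, Gashkov and Sergeev~\cite{GS}, and Jukna~\cite{Juk}. Our main geometric step is an alternating sum of separability tests that detects when all chosen points lie on one hyperplane (Lemma~\ref{lem:alt}).

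\subsection{Basic notations and preliminaries}
We write $\Sep(S)$ for the SP of a dataset $S$. The numbers $n$ and $N$ count its red and blue points, or their locations in the multipoint model. A finite set is separable iff its red and blue convex hulls are disjoint. \emph{General position} means that no hyperplane contains $d+1$ of the points. Logarithms are to base $2$, and $[\,\cdot\,]$ around a statement is its truth value.

We work on the word RAM. An exact SP may have more than $N$ bits, so we ask only for an approximation. This makes our lower bounds stronger.

\begin{definition}[fast algorithm]\label{def:fast}
Fix $d\ge2$ and a rational $\alpha\in[0,1]$. Put $\kappa=\alpha+d-1$, and fix $0<\varepsilon\le\kappa-1$. The input is an integer $b\ge\log N$ and a dataset $S$ in general position in $\R^d$, with $n=\lceil N^\alpha\rceil$, whose coordinates and probabilities are quotients of $b$-bit integers. An algorithm is \emph{$(\alpha,\varepsilon)$-fast} if it returns $\Sep(S)$ with error at most $2^{-b}$ in $N^{\kappa-\varepsilon}b^{O(1)}$ time.
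\end{definition}

For comparison, the algorithm of~\cite{XLJ}, with probabilities held to $O(b)$ significant bits, takes $N^{\kappa}b^{O(1)}$ time. Hidden constants may depend on $d$, $\alpha$ and the assumed algorithm. Our reductions are deterministic. If the assumed algorithm is randomized with bounded error, we amplify it by taking medians, and the conclusions hold with bounded error.

Our constructions are degenerate. We repair this with the perturbation of Emiris and Canny~\cite{EC}.

\begin{lemma}\label{lem:pert}
Let a list of $s\ge d+1$ points in $\R^d$ be given, with repetitions allowed. Suppose their coordinates have a common denominator, and that it and the numerators have at most $b\ge\log s$ bits. In $s\,b^{O(1)}$ time, one can move every point by at most $2^{-b}$ to get a list in general position with $O(b)$-bit coordinates, such that for all sublists $X,X'$:\\
\textbf{1)} if $X$ and $X'$ had disjoint convex hulls, they still do;\\
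\textbf{2)} if a point of $X$ was interior to the convex hull of $X'$, it still lies in that hull.
\end{lemma}

\section{Separable-probability}
Separability is a system of inequalities, while the sums we want to compute range over exact integer configurations. Section~\ref{sec:frames} extracts equalities from separability by cancellation. Section~\ref{sec:ridge} uses this to sum a product of one-variable functions over all hyperplanes with integer coefficients. Section~\ref{sec:hard} shows that such sums express general exponential sums.

\subsection{Frames}\label{sec:frames}
We describe the hyperplane $x_d=z_0+z_1x_1+\dots+z_{d-1}x_{d-1}$ by the vector $z=(z_0,\dots,z_{d-1})$. Let $e_0,\dots,e_{d-1}$ be the standard basis of this parameter space.

\begin{definition}[frame]
A \emph{frame} is a list $a_1,\dots,a_K$ of integer vectors $a_j=(a_{j,0},\dots,a_{j,d-1})$ with $a_{j,0}\ge1$, such that $e_0$ is interior to the cone they generate. It is \emph{standard} if it contains $e_0+e_i$ and $e_0-e_i$ for $1\le i<d$; the cone condition then holds automatically.
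\end{definition}

Let $A\ge1$ be an integer bounding all $|a_{j,i}|$. The blue point of \emph{family} $j$ at \emph{level} $y$, and the red point at height $y$, are
\[
\beta_j(y)=\frac{(a_{j,1},\dots,a_{j,d-1},y)}{a_{j,0}},\qquad \rho(y)=(0,\dots,0,y).
\]
Thus $\beta_j(y)$ lies on or below the hyperplane $z$ iff $a_j\cdot z\ge y$. Let $\Lambda=\{\lambda\in\R_{\ge0}^K:\sum_j\lambda_ja_j=e_0\}$. For $Y\in\R^K$ put
\begin{equation}\label{eq:env}
\env(Y)=\max_{\lambda\in\Lambda}\lambda\cdot Y=\min\{z_0: a_j\cdot z\ge Y_j\text{ for all }j\},
\end{equation}
where the equality is linear programming duality.

\begin{lemma}\label{lem:env}
Consider a finite set of points $\beta_j(y)$ and $\rho(y)$ in which every blue family has a point at a negative level. Suppose there is a red point, and the lowest red height $R$ is positive. Let $Y_j$ be the highest level in family $j$. Then the top point of the blue hull on the $x_d$-axis has height $\env(Y)$. If $R>\env(Y)$, the set is separable. If $R<\env(Y)$, then $\rho(R)$ is interior to the blue hull.
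\end{lemma}

We now raise some of the blue points slightly, and add up the outcomes with alternating signs. Set
\[
\Delta=d!\,A^d,\qquad \eta=\frac1{4\Delta},\qquad \theta=\frac1{8\Delta^2}.
\]

\begin{lemma}\label{lem:alt}
Let $Y\in(\frac12\Z)^K$ and $r\in\Z$. Then $|\env(Y+\eta\sigma)-(r+\theta)|\ge\theta$ for every $\sigma\in\{0,1\}^K$, and
\[
\sum_{\sigma\in\{0,1\}^K}(-1)^{|\sigma|}\,\big[\env(Y+\eta\sigma)<r+\theta\big]
=\big[\exists z\in\R^d:\ z_0=r\text{ and }a_j\cdot z=Y_j\text{ for all }j\big].
\]
\end{lemma}

The reason is that the sum cancels whenever raising some one point never matters. The $2^K$ terms will not be computed separately, since the randomness of the dataset sums over them.

\subsection{Computing ridge sums from the separable-probability}\label{sec:ridge}

\begin{definition}[ridge sum]
Take a standard frame and integers $n_0,H\ge1$ and $m\ge0$. For $1\le j\le K$ and $1\le c\le m$, take tables $f_j,g_{c,j}:\{-H,\dots,H\}\to\Z$ with absolute values at most $2^L$. Their \emph{ridge sum} is
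\[
Z=\sum_{z}\ \prod_{j=1}^K f_j(a_j\cdot z)\ \prod_{c=1}^m\Big(\sum_{j=1}^K g_{c,j}(a_j\cdot z)\Big),
\]
taken over all $z\in\Z^d$ with $0\le z_0<n_0$ and $|a_j\cdot z|\le H$ for all $j$. The sum is \emph{plain} if $m=0$.
\end{definition}

\begin{theorem}\label{thm:ridge}
Let $N\ge6(m+1)KH$ and $n_0\le n\le N$. For some $b=(K+m+L+\log(AN))^{O(1)}$, one can construct $K+m+1$ multipoint datasets such that $Z$ is determined by their SPs up to error $2^{-b}$. Each is in general position in $\R^d$, has $n$ red and $N$ blue locations, and is described by $b$-bit numbers. The construction and the recovery of $Z$ take $Nb^{O(1)}$ time. If the sum is plain, the datasets are unipoint. If $n=1$, the red point has probability $1$.
\end{theorem}

\subsection{Hardness of computing the separable-probability}\label{sec:hard}
A \emph{$w$-local sum} is an expression $\sum_{x\in\{0,1\}^k}\prod_{i=1}^{J}h_i(x)$, where every $h_i$ is an integer function of at most $w$ of the variables, given by its table. We store the $k$ bits in the residues of $z_0,\dots,z_{d-1}$ modulo small primes. Any $w$ of the bits can then be read from one linear form in $z$ with small coefficients.

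\begin{lemma}\label{lem:crt}
Let $w\ge1$ and let $k$ be sufficiently large. A $w$-local sum with $J$ factors bounded by $2^L$ equals a plain ridge sum with the same $L$ and
\[
K=O(J+k),\qquad A\le H\le 2^{k/\kappa+O(k/\log k+w\log k)},\qquad n_0\le2^{\alpha k/\kappa+O(k/\log k)}.
\]
If $\alpha=0$, then $n_0=1$. The ridge sum can be constructed in $KH(k+L)^{O(1)}$ time.
\end{lemma}

An \emph{algebraic branching program} (ABP) of length $D$ and width $W\ge2$ is a sequence of $D$ matrices of size $W\times W$, whose entries are affine forms in $x_1,\dots,x_k$ with $L$-bit integer coefficients. It computes the $(1,1)$ entry $P(x)$ of their product. Put
\[
\Gamma=\sqrt{D\log W\log k}.
\]
The polynomial $P$ need not be local in any sense, but its sum over the cube is a signed combination of local sums.

\begin{lemma}\label{lem:depth}
For some $w\le1+\Gamma/\log k$, the value $\sum_{x\in\{0,1\}^k}P(x)$ can be computed in $(2^\Gamma WLk)^{O(1)}$ time with an oracle for $w$-local sums on $k$ variables.
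\end{lemma}

Combining these statements gives our main result.

\begin{theorem}\label{thm:main}
Suppose that SP in the unipoint model has an $(\alpha,\varepsilon)$-fast algorithm for some $d\ge2$. Then, for every ABP, $\sum_{x\in\{0,1\}^k}P(x)$ can be computed exactly in time
\[
2^{(1-\varepsilon/\kappa)k+O(k/\log k)}\cdot(2^\Gamma WL)^{O(1)}.
\]
\end{theorem}

\begin{corollary}\label{cor:main}
Under the same assumption, each of the following takes $2^{(1-\varepsilon/\kappa)k+o(k)}$ time:\\
\textbf{1)} counting the accepted inputs of a layered Boolean branching program on $k$ variables, of length $D$ and width $W$, when $D\log W=o(k^2/\log k)$ and $\log W=o(k)$;\\
\textbf{2)} counting the satisfying assignments of a formula with $k$ variables, arbitrary binary gates and $o(k^2/\log^2k)$ leaves;\\
\textbf{3)} counting the solutions of $2^{o(k)}$ arbitrary constraints of arity $o(k/\log k)$ on $k$ Boolean variables;\\
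\textbf{4)} computing the permanent of a $k\times k$ integer matrix with entries of $2^{o(k)}$ bits.
\end{corollary}

Hence SP needs $(nN^{d-1})^{1-o(1)}$ time as soon as any one of the first three tasks needs $2^{k-o(k)}$ time. For the permanent, a base below $2$ is now known~\cite{Cur}. There the corollary says that an $N^{o(d)}$-time algorithm for SP would bring the base arbitrarily close to $1$.

\subsection{Unconditional lower bounds}\label{sec:uncond}
Fix the locations of a unipoint dataset, and regard $\Sep(S)$ as a polynomial in the existence probabilities $p_s$, $s\in S$. A \emph{monotone circuit} has inputs $p_s$, $1-p_s$ and positive constants, and binary gates $+$ and $\times$. It may depend on the locations in any way. Such circuits cover dynamic programs that add probabilities of disjoint events and multiply those of independent events, whether or not they use witness hyperplanes.

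\begin{theorem}\label{thm:uncond}
For every $d\ge2$, all sufficiently large $N$ and all $1\le n\le N$, there are $n$ red and $N$ blue locations in general position in $\R^d$ with the following properties.\\
\textbf{1)} If a monotone circuit $C$ satisfies $c^{-1}\Sep(S)\le C\le c\,\Sep(S)$ on $[0,1]^S$ for some finite $c$, then it has $\Omega(nN^{d-1})$ gates.\\
\textbf{2)} If $\Sep(S)=\sum_{i=1}^{J}\prod_{s\in S}\varphi_{i,s}(p_s)$ on $[0,1]^S$, for arbitrary real functions $\varphi_{i,s}$, then $J=\Omega(nN^{d-1})$.\\
The hidden constants depend only on $d$.
\end{theorem}

The second part covers every signed combination of events that prescribe some points to be present and others to be absent. Both bounds have the right order. The formula of~\cite{XLJ} has $O(nN^{d-1})$ product terms. Its sliding-window products can be formed without division, at constant amortized cost, by keeping each window as two stacks of partial products.

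\section{Extension to the multipoint model}\label{sec:multi}
Theorem~\ref{thm:main} applies to the multipoint model, which contains the unipoint model. Here we can also use ridge sums with $m>0$, and these can read arbitrary lists of long vectors.

In the \emph{$d$-Orthogonal Vectors} problem ($d$-OV), we are given $d$ sets of $M$ vectors in $\{0,1\}^m$. We must decide whether one vector can be picked from each set so that their coordinatewise product is zero. The $d$-OV conjecture, in its moderate-dimension form, says that no algorithm takes $M^{d-\delta}m^{O(1)}$ time for a constant $\delta>0$~\cite{GIKW}. It is a consequence of the Strong Exponential Time Hypothesis and is not known to imply it.

\begin{theorem}\label{thm:ov}
Suppose that SP in the multipoint model has an $(\alpha,\varepsilon)$-fast algorithm in $\R^d$. Then $d$-OV can be solved in $M^{d-\varepsilon}(m+\log M)^{O(1)}$ time. If $\alpha=0$, then also $(d-1)$-OV can be solved in $M^{d-1-\varepsilon}(m+\log M)^{O(1)}$ time.
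\end{theorem}

\section{Expected separation-margin}\label{sec:esm}
The separation-margin of a set containing both colors is half the distance between its red and blue hulls. It is $0$ if a color is missing. Its expectation, the ESM, can be computed in $O(nN^d)$ time~\cite{XLJ}. We show that the factor $N^d$ is needed even with one red point.

The idea is to recolor the red points of our construction blue, flatten the picture, and put one red point above it. The margin then measures the height of the blue hull. A difference of two expected heights gives the original SP.

\begin{theorem}\label{thm:esm}
Let $d\ge2$ and $0<\varepsilon\le d-1$. Consider datasets in general position in $\R^d$ with one red point, of probability $1$, and $N$ blue locations. Suppose their ESM can be approximated, in the sense of Definition~\ref{def:fast}, in $N^{d-\varepsilon}b^{O(1)}$ time. If this holds in the unipoint model, the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} hold with $\kappa=d$. If it holds in the multipoint model, the $d$-OV conjecture is also false.
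\end{theorem}

This determines the conditional exponent of ESM for $n=1$. It does not determine it when $n$ is a positive power of $N$.

\section{Applications}\label{sec:app}

\subsection{SCH membership probability problem}
Let $q$ be a red point of probability $1$. The probability that $q$ lies in the SCH of the blue points is $1-\Sep(S)$. For $\alpha=0$, all datasets used in our reductions have this form, by the last sentence of Theorem~\ref{thm:ridge}. We obtain the following.

\begin{corollary}
Let $d\ge3$ and $0<\varepsilon\le d-2$. Suppose the SCH membership probability for $N$ locations in $\R^d$ can be approximated in $N^{d-1-\varepsilon}b^{O(1)}$ time. In the unipoint model, this implies the conclusions of Theorem~\ref{thm:main} and Corollary~\ref{cor:main} with $\kappa=d-1$. In the multipoint model, it also refutes the $(d-1)$-OV conjecture.
\end{corollary}

This matches the $O(N^{d-1})$-time algorithms of~\cite{FHKS,XLJ}. In particular, multipoint membership probability in $\R^3$ needs $N^{2-o(1)}$ time under the Orthogonal Vectors conjecture.

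\subsection{Other SCH-related problems}
$\bullet$ \textbf{SCH intersection probability.} This is the probability that the SCH meets a query polytope of constant complexity. Membership is a special case, so the $O(N^{d-1})$ bound of~\cite{XLJ} has conditionally optimal exponent for $d\ge3$.\\
$\bullet$ \textbf{Expected distance to a SCH.} In the datasets behind Theorem~\ref{thm:esm}, some blue point is always present, and the expected distance from the red point to the SCH is twice the ESM. So the $O(N^d)$ bound of~\cite{XLJ} has conditionally optimal exponent for $d\ge2$.

\begin{thebibliography}{99}
\bibitem{AHSYZ} P. K. Agarwal, S. Har-Peled, S. Suri, H. Y{\i}ld{\i}z, W. Zhang. Convex hulls under uncertainty. ESA 2014.
\bibitem{AgV} M. Agrawal, V. Vinay. Arithmetic circuits: a chasm at depth four. FOCS 2008.
\bibitem{AV26} J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
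\bibitem{CIMY} T. M. Chan, R. Itakura, Z. Ma, Y. Yu. 3SUM made simpler (without matrix multiplication), $k$-SUM hypothesis refuted for odd $k$, and real 3SUM/APSP derandomized. arXiv:2610.42012, 2026.
\bibitem{Chen} L. Chen. On the hardness of approximate and exact (bichromatic) maximum inner product. \emph{Theory of Computing} 16, 2020.
\bibitem{Cur} R. Curticapean. Get permanent results faster by counting stars. arXiv:2611.03636, 2026.
\bibitem{DPS} S. Dutta, A. Polak, J. Schmidt. Fine-grained complexity of finding collinear points and arithmetic progressions. arXiv:2612.35694, 2026.
\bibitem{EC} I. Z. Emiris, J. F. Canny. A general approach to removing degeneracies. \emph{SIAM J. Comput.} 24, 1995.
\bibitem{FHKS} M. Fink, J. Hershberger, N. Kumar, S. Suri. Hyperplane separability and convexity of probabilistic point sets. SoCG 2016, 38:1--38:16.
\bibitem{Fis} N. Fischer. Beyond 3SUM-hardness for geometric problems. arXiv:2610.32162, 2026.
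\bibitem{GO} A. Gajentaan, M. H. Overmars. On a class of $O(n^2)$ problems in computational geometry. \emph{Comput. Geom.} 5, 1995.
\bibitem{GIKW} J. Gao, R. Impagliazzo, A. Kolokolova, R. Williams. Completeness for first-order properties on sparse structures with algorithmic applications. SODA 2017.
\bibitem{GS} S. B. Gashkov, I. S. Sergeev. A method for deriving lower bounds for the complexity of monotone arithmetic circuits computing real polynomials. \emph{Sb. Math.} 203, 2012.
\bibitem{GKKS} A. Gupta, P. Kamath, N. Kayal, R. Saptharishi. Arithmetic circuits: a chasm at depth 3. \emph{SIAM J. Comput.} 45, 2016.
\bibitem{Juk} S. Jukna. Tropical complexity, Sidon sets, and dynamic programming. \emph{SIAM J. Discrete Math.} 30, 2016.
\bibitem{Koi} P. Koiran. Arithmetic circuits: the chasm at depth four gets wider. \emph{Theoret. Comput. Sci.} 448, 2012.
\bibitem{MOP} A. Munteanu, S. Omlor, J. M. Phillips. Hardness of high-dimensional linear classification. arXiv:2603.19061, 2026.
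\bibitem{ETH} OpenAI. The Exponential Time Hypothesis is false. Preprint, \url{github.com/openai/math}, October 2026.
\bibitem{cETH} A refutation of \#ETH via ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.
\bibitem{Sch} C. P. Schnorr. A lower bound on the number of additions in monotone computations. \emph{Theoret. Comput. Sci.} 2, 1976.
\bibitem{Val} L. G. Valiant. The complexity of enumeration and reliability problems. \emph{SIAM J. Comput.} 8, 1979.
\bibitem{XLJ} J. Xue, Y. Li, R. Janardan. On the separability of stochastic geometric objects, with applications. arXiv:1603.07021, 2016.
\end{thebibliography}

\newpage
\appendix
\section{Detailed proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:pert}}
After scaling, the coordinates are $b$-bit integers. Move the $i$-th point by $\tau(i,i^2,\dots,i^d)$, where $\tau=2^{-cb}$ and $c$ is a large constant depending on $d$.

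The orientation determinant of any $d+1$ points is a polynomial in $\tau$ with integer coefficients of size $2^{O(b)}$. Its coefficient of $\tau^d$ is a Vandermonde determinant, so the polynomial is not zero. Its nonzero roots have absolute value at least $2^{-O(b)}$. This gives general position for large $c$.

If $X$ and $X'$ have disjoint hulls, some affine function is at least $1$ on $X$ and at most $-1$ on $X'$. By Cramer's rule, it can be chosen with coefficients of size $2^{O(b)}$. For large $c$, it keeps its sign on these points after the move.

Suppose $q$ is interior to the hull of $X'$. The facets have integer equations with coefficients of size $2^{O(b)}$, so the hull contains a ball of radius $\delta=2^{-O(b)}$ around $q$. Hence $\max_{x\in X'}u\cdot x\ge u\cdot q+\delta$ for every unit vector $u$. After moves shorter than $\delta/2$ we still have $\max_{x\in X'}u\cdot x>u\cdot q$ for every $u$, so $q$ remains in the hull.

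\subsection{Proof of Lemma~\ref{lem:env}}
Take a convex combination of blue points, and let $a_{j,0}\lambda_j$ be the total coefficient of family $j$. The combination lies on the $x_d$-axis iff $\lambda\in\Lambda$. Its height is at most $\lambda\cdot Y$, with equality when only the highest points are used. Using points at negative levels gives a negative height. So the blue hull meets the axis in a segment from a negative height up to $\env(Y)$.

The red hull is a segment of the axis with lowest height $R$. If $R>\env(Y)$, the two hulls are disjoint. If $R<\env(Y)$, then $\rho(R)$ lies strictly inside the blue segment. A hyperplane supporting the blue hull at $\rho(R)$ would contain this segment, and so be vertical. This is impossible: by the cone condition, the projection of the blue hull to the first $d-1$ coordinates has the origin in its interior.

\subsection{Proof of Lemma~\ref{lem:alt}}
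We use three facts about the polytope $\Lambda$. Every $\lambda\in\Lambda$ has $\sum_j\lambda_j\le\sum_j\lambda_ja_{j,0}=1$. By the cone condition, some $\lambda\in\Lambda$ has all coordinates positive. By Cramer's rule, the coordinates of any one vertex have a common denominator at most $\Delta$.

For a vertex $\lambda$, put $s=\lambda\cdot Y-r$ and $u=\eta\,\lambda\cdot\sigma$. Either $s=0$ or $|s|\ge1/(2\Delta)=2\eta$. Either $u=0$ or $2\theta=\eta/\Delta\le u\le\eta$. Therefore $s+u\le0$ if $s<0$ or $s=u=0$, and $s+u\ge2\theta$ in all other cases. Taking the maximum over the vertices proves the first claim.

Let $I$ be the union of the supports of the vertices with $\lambda\cdot Y=r$. The same case analysis shows that
\[
\env(Y+\eta\sigma)<r+\theta\quad\Longleftrightarrow\quad \env(Y)\le r\ \text{ and }\ \sigma_j=0\text{ for all }j\in I.
\]
So the alternating sum is $1$ if $\env(Y)\le r$ and $I=\{1,\dots,K\}$, and it is $0$ otherwise.

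If these two conditions hold, then $\env(Y)=r$, and every $j$ is in the support of a maximizer in~\eqref{eq:env}. By complementary slackness, a minimizer $z$ has $z_0=r$ and $a_j\cdot z=Y_j$ for all $j$. Conversely, if such a $z$ exists, then $\lambda\cdot Y=r$ on all of $\Lambda$. Thus $\env(Y)=r$, and $I=\{1,\dots,K\}$ because $\Lambda$ has a positive point.

\subsection{Proof of Theorem~\ref{thm:ridge}}\label{app:ridge}
\textbf{A random experiment.} We define $K+m$ blue \emph{choosers}. Each has a list of locations with integer weights.
\begin{itemize}
\item Chooser $j\le K$ has, for each integer $|y|\le H$, the location $\beta_j(y)$ with weight $f_j(y)$ and the location $\beta_j(y+\eta)$ with weight $-f_j(y)$.
\item Chooser $K+c$ has, for each $j$ and each integer $|y|\le H$, the location $\beta_j(y-\frac12)$ with weight $g_{c,j}(y)-g_{c,j}(y-1)$, where $g_{c,j}(-H-1)=0$. It also has the location $\beta_1(H+\frac12)$ with weight $-\sum_jg_{c,j}(H)$.
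\end{itemize}
There are at most $6(m+1)KH\le N$ locations in all. The weights of each chooser sum to zero and have absolute value at most $K2^{L+1}$.

Let $0\le t\le t_0=1/(2^{L+2}KN)$. A chooser with $\ell$ locations picks a location of weight $\omega$ with probability $1/\ell+t\omega$. These numbers are positive and sum to $1$. We also pick a red point $\rho(r+\theta)$ with $r$ uniform in $\{0,\dots,n_0-1\}$. All choices are independent. Let $F(t)$ be the probability that the chosen points, together with $\beta_1(-H),\dots,\beta_K(-H)$, are separable.

\medskip\noindent
\textbf{The top coefficient.} The function $F$ is a polynomial of degree at most $e=K+m$. Its coefficient of $t^e$ is $1/n_0$ times the sum, over all separable outcomes, of the product of the chosen weights. We claim that this sum is $Z$.

Write the pick of chooser $j\le K$ as $\beta_j(Y_j+\eta\sigma_j)$, of weight $(-1)^{\sigma_j}f_j(Y_j)$. Fix $r$, $Y$ and the picks of the last $m$ choosers, and sum over $\sigma$. There are two cases.
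\begin{itemize}
\item One of the last $m$ picks lies in some family $j$ at a level above $Y_j$. Its level then exceeds $Y_j+\eta$ as well. By Lemmas~\ref{lem:env} and~\ref{lem:alt}, separability does not depend on $\sigma_j$, and the sum is zero.
\item Otherwise the vector of highest levels is $Y+\eta\sigma$. By the same lemmas, the signs of the separable outcomes add up to $1$ if $r=z_0$ and $Y_j=a_j\cdot z$ for some $z$ and all $j$. If there is no such $z$, they add up to $0$.
\end{itemize}
Since the frame is standard, such a $z$ is unique and integral. The picks of chooser $K+c$ allowed in the second case are the $\beta_j(y-\frac12)$ with $y\le Y_j$. Their weights telescope to $\sum_jg_{c,j}(Y_j)$. This proves the claim.

With $h=t_0/e$, the finite difference formula gives
\[
Z=\frac{n_0}{e!\,h^{e}}\sum_{i=0}^{e}(-1)^{e-i}\binom ei F(ih).
\]
If each $F(ih)$ is known up to error $2^{-b}$, the error in $Z$ is at most $n_0(2/h)^e2^{-b}$. This is below $1/2$ for a $b$ of the stated size, and rounding recovers the integer $Z$.

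\medskip\noindent
\textbf{Realizing $F(t)$ as an SP.} The last $m$ choosers are already uncertain points of the multipoint model. Let chooser $j\le K$ have probabilities $\mu_1,\dots,\mu_\ell$, listed from the lowest location to the highest. Replace it by independent points at these locations, the $i$-th having probability $\mu_i/(\mu_1+\dots+\mu_i)$. The probability that none above the $i$-th is present telescopes to $\mu_1+\dots+\mu_i$. So the highest one present has the law of the chooser, and the lowest location, $\beta_j(-H)$, is always present.

Likewise, give the red points $\rho(r+\theta)$ the independent probabilities $1/(n_0-r)$. The lowest one present is then uniform, and $\rho(n_0-1+\theta)$ is always present. Pad the dataset to the sizes $n$ and $N$ with copies of $\rho(n_0-1+\theta)$ and $\beta_1(-H)$, each of probability $1$. By Lemma~\ref{lem:env}, its SP is $F(t)$.

By the first claim of Lemma~\ref{lem:alt}, the case $R=\env(Y)$ never occurs in Lemma~\ref{lem:env}. So every outcome either has disjoint hulls or has a red point interior to the blue hull. Lemma~\ref{lem:pert} therefore puts the dataset in general position without changing its SP. Before the perturbation, the coordinates have the common denominator $8\Delta^2\prod_ja_{j,0}$. For $t=ih$, the probabilities of one chooser have the common denominator $\ell/h$. The bounds on bit length and time follow.

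\subsection{Proof of Lemma~\ref{lem:crt}}
Split the variables into groups $0,\dots,d-1$. Group $0$ has $k_0=\lfloor\alpha k/\kappa\rfloor$ variables, and every other group $i$ has $k_i\le k/\kappa+2$. Let $s=\lceil2\log k\rceil$, and split group $i$ into $\lceil k_i/s\rceil$ blocks of at most $s$ variables. For large $k$ there are at least $k$ primes between $2^s$ and $2^{s+1}$. Give each block its own such prime. Let $M_i$ be the product of the primes of group $i$, so that
\[
M_i\le2^{(s+1)(k_i/s+1)}=2^{k_i+O(k/\log k)}.
\]
Put $n_0=M_0$, which is $1$ when $\alpha=0$, and let
\[
\mathcal Z=\{z\in\Z^d:\ 0\le z_0<M_0,\ \ 0\le z_0+z_i<M_i\text{ for }1\le i<d\}.
\]
The \emph{residue} of a block of group $i$ with prime $q$ is $z_i\bmod q$. By the Chinese remainder theorem, $\mathcal Z$ is in bijection with the tuples of residues of all blocks. The residue of a block with $s'$ variables is \emph{valid} if it is less than $2^{s'}$. In that case its binary digits assign values to the block. Thus the $z\in\mathcal Z$ with all residues valid are in bijection with $\{0,1\}^k$.

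Add one factor equal to $1$ for each block, regarded as depending on one variable of that block. Now take any factor $h$, and consider the at most $w$ blocks that contain its variables. Let $Q_i$ be the product of their primes in group $i$. Put
\[
Q=Q_0\cdots Q_{d-1},\qquad a=(Q/Q_0,\dots,Q/Q_{d-1}).
\]
For a prime $q$ dividing $Q_i$, we have $a\cdot z\equiv(Q/Q_i)z_i\pmod q$, and $Q/Q_i$ is invertible modulo $q$. So the integer $a\cdot z$ determines the residues of all these blocks. Put $a$ in the frame. Its table decodes these residues, and returns $0$ if one is invalid and the value of $h$ otherwise.

Finally, add each $e_0+e_i$ with the indicator of $\{0,\dots,M_i-1\}$ as its table, and each $e_0-e_i$ with the constant table $1$. The frame is standard, and its largest entry is $A\le2^{(s+1)w}$. Put $H=dA\max_iM_i$. Every $z\in\mathcal Z$ satisfies $|a_j\cdot z|\le H$ for all $j$, and no $z$ outside $\mathcal Z$ contributes. Since every block is read by some factor, only those $z$ with all residues valid contribute. Hence the ridge sum equals the local sum. Each table entry takes $(k+L)^{O(1)}$ time.

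\subsection{Proof of Lemma~\ref{lem:depth}}
Let $w=\lceil\Gamma/\log k\rceil$ and $\ell=\lceil D/w\rceil$. Then $w\log k\le\Gamma+\log k$ and $(\ell-1)\log W\le\Gamma$. In particular, $\ell\le\Gamma+1$.

Cut the matrices into $\ell$ runs of at most $w$ consecutive matrices, and multiply out each run. Summing over the indices between the runs writes $P$ as a sum of $W^{\ell-1}\le2^\Gamma$ products $P_1\cdots P_\ell$. Each $P_i$ has degree at most $w$, and so has at most $(k+1)^w$ terms. Its coefficients are bounded by $(W(k+1)2^L)^w$.

Fix one such product. For a new variable $u$, put
\[
G_i(u,x)=\prod_{\mu}\big(1+u\,\mu(x)\big)=1+uP_i(x)+(\text{higher powers of }u),
\]
where $\mu$ runs over the terms of $P_i$, coefficients included. The coefficient of $u^\ell$ in $\prod_i(G_i-1)$ is $P_1\cdots P_\ell$. Hence $\sum_xP_1(x)\cdots P_\ell(x)$ is the coefficient of $u^\ell$ in
\[
\sum_{I\subseteq\{1,\dots,\ell\}}(-1)^{\ell-|I|}\sum_{x\in\{0,1\}^k}\ \prod_{i\in I}G_i(u,x).
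\]
This polynomial in $u$ has degree at most $J=\ell(k+1)^w$. We interpolate it from its values at $u=0,\dots,J$. For a fixed integer $u$ and a fixed $I$, the inner sum is $w$-local with at most $J$ factors, because each $1+u\mu(x)$ depends on at most $w$ variables.

The number of oracle calls is at most $2^\Gamma2^\ell(J+1)$. This number, the sizes of the calls and of their answers, and the remaining work are all $(2^\Gamma WLk)^{O(1)}$.

\subsection{Proof of Theorem~\ref{thm:main}}
Write $B=2^\Gamma WLk$. By Lemma~\ref{lem:depth}, it suffices to evaluate $B^{O(1)}$ local sums, each of size $B^{O(1)}$ and with $2^{w\log k}\le B$. By Lemma~\ref{lem:crt}, each is a plain ridge sum with $K=B^{O(1)}$ and $H\le2^{k/\kappa+O(k/\log k)}B^{O(1)}$.

Let $N$ be the least integer with $N\ge6KH$ and $N^\alpha\ge n_0$. It exists also for $\alpha=0$, since then $n_0=1$. We have
\[
N\le2^{k/\kappa+O(k/\log k)}B^{O(1)}.
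\]
Apply Theorem~\ref{thm:ridge} with $n=\lceil N^\alpha\rceil$. It gives $K+1$ unipoint datasets with $b=B^{O(1)}$. The fast algorithm handles each in $N^{\kappa-\varepsilon}b^{O(1)}$ time. All other work takes $NB^{O(1)}$ time, and $\kappa-\varepsilon\ge1$. The total is $2^{(1-\varepsilon/\kappa)k+O(k/\log k)}B^{O(1)}$. The factor $k^{O(1)}$ is absorbed by $2^{O(k/\log k)}$.

\subsection{Proof of Corollary~\ref{cor:main}}
\textbf{1)} The transition matrix between two layers has entries $0$, $1$, $x_i$ or $1-x_i$. Number the start node first, and add a layer that sends the accepting nodes, and no others, to the first node. This gives an ABP whose value is $1$ on accepted inputs and $0$ on the rest. Here $\Gamma=o(k)$ and $W=2^{o(k)}$.

\textbf{2)} Evaluate a formula with $s$ leaves recursively, always taking the larger subformula first. This reads each leaf once and stores at most $1+\log s$ bits. It is a layered branching program of length $s$ and width $O(s)$, so part 1 applies.

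\textbf{3)} The number of solutions is a $w$-local sum with $J=2^{o(k)}$ and $w\log k=o(k)$. Repeat the proof of Theorem~\ref{thm:main} without Lemma~\ref{lem:depth}.

\textbf{4)} By Ryser's formula, the permanent of $(c_{ij})$ is $\sum_x\prod_j(2x_j-1)\prod_i\sum_jc_{ij}x_j$. The summand is a product of $2k$ affine forms, so it has an ABP with $D=2k$ and $W=2$.

\subsection{Proof of Theorem~\ref{thm:uncond}}
\textbf{The dataset.} Let $K=2d$ and $\gamma(j)=(j,j^2,\dots,j^{d-1})$. Put
\[
a_j=\Big(1,\ K\gamma(j)-\sum_{i=1}^K\gamma(i)\Big),\qquad 1\le j\le K.
\]
Any $d$ of these vectors are linearly independent, by the Vandermonde determinant. Their sum is $Ke_0$. So they form a frame with $A=O(1)$.

Take the largest integer $M$ such that $H=dAM$ satisfies $K(2H+1)\le N$, and put $n_0=\min\{n,M\}$. Use the blue points $\beta_j(y)$ for integers $|y|\le H$, and the red points $\rho(r+\theta)$ for integers $0\le r<n_0$. Call the points $\beta_j(-H)$ and $\rho(n_0-1+\theta)$ \emph{fixed}. Pad to the sizes $n$ and $N$ with copies of fixed points, also called fixed, and apply Lemma~\ref{lem:pert}. From now on, fixed points have probability $1$.

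Put $a_0=-e_0$, and regard $\rho(r+\theta)$ as the point of family $0$ at level $-r$. Each family $j=0,\dots,K$ then has an interval of integer levels $l_j,\dots,h_j$, and its point at level $l_j$ is fixed. Associate the constraint $a_j\cdot z\ge y$ with the point of family $j$ at level $y$. By Lemmas~\ref{lem:pert}, \ref{lem:env} and~\ref{lem:alt} and equation~\eqref{eq:env}, a subset containing the fixed points is separable iff its constraints have a common solution. Note that
\begin{equation}\label{eq:dep}
Ka_0+a_1+\dots+a_K=0.
\end{equation}

For $u\in\R^d$, let $T_u$ be the set of points whose constraints $u$ violates. A set $T$ of non-fixed points is a \emph{deletion set} if its complement is separable, that is, if $T\supseteq T_u$ for some $u$. Let
\[
V=\{0,\dots,n_0-1\}\times\{0,\dots,M-1\}^{d-1}.
\]
Since $M=\Theta(N)$, we have $|V|=\Omega(nN^{d-1})$. For $v\in V$, the value $a_j\cdot v$ is a level of family $j$. So $T_v$ is a deletion set with exactly $h_j-a_j\cdot v$ points in family $j$. In particular, the sets $T_v$ are distinct.

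\medskip\noindent
\textbf{Sidon property.} \emph{Let $v,v'\in V$, and let $T,T'$ be deletion sets whose indicator vectors satisfy $\mathbf 1_T+\mathbf 1_{T'}\le\mathbf 1_{T_v}+\mathbf 1_{T_{v'}}$. Then equality holds, and $T$ is $T_v$ or $T_{v'}$.}

To see this, take $u,u'$ with $T\supseteq T_u$ and $T'\supseteq T_{u'}$. Write $|X|_j$ for the number of points of $X$ in family $j$. As $u$ satisfies the fixed constraints, $|T_u|_j=\max\{0,h_j-\lfloor a_j\cdot u\rfloor\}\ge h_j-a_j\cdot u$, and likewise for $u'$. Hence
\[
2h_j-a_j\cdot(u+u')\ \le\ |T_u|_j+|T_{u'}|_j\ \le\ |T|_j+|T'|_j\ \le\ 2h_j-a_j\cdot(v+v').
\]
Add these chains with the positive coefficients of~\eqref{eq:dep}. The two ends become equal, so every inequality used is an equality. Thus $T=T_u$, $T'=T_{u'}$, $|T_u|_j=h_j-a_j\cdot u$, and $\mathbf 1_T+\mathbf 1_{T'}=\mathbf 1_{T_v}+\mathbf 1_{T_{v'}}$.

Each of the four sets meets family $j$ in a final segment of its levels. The sum of the indicators of two final segments determines their two lengths. So $a_j\cdot u\in\{a_j\cdot v,\ a_j\cdot v'\}$ for every $j$. One of the alternatives holds for at least $d$ of the $2d$ blue families. By linear independence, $u=v$ or $u=v'$. This proves the property. Taking $v'=v$ and $T'=T$ also shows that each $T_v$ is a minimal deletion set.

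\medskip\noindent
\textbf{Part 1.} A \emph{parse tree} of $C$ is obtained by unfolding the circuit from its output, keeping both children of a product and one child of a sum. The value of $C$ is the sum, over the finitely many parse trees, of the products of their leaves. Discard the trees with a leaf $1-p_s$ for a fixed point $s$, since their value is zero. The \emph{exponent} of a tree is the vector that counts its leaves $1-p_s$ for each $s$.

The support of every exponent is a deletion set. Indeed, set $p_s=1/2$ on the support and $p_s=1$ elsewhere. Then $C>0$, so $\Sep(S)>0$. Every outcome contains the complement of the support, which is therefore separable.

For each $v\in V$, some tree has exponent $\mathbf 1_{T_v}$. Indeed, set $p_s=1-t$ on $T_v$ and $p_s=1$ elsewhere. By minimality, $\Sep(S)=t^{|T_v|}$, and every tree of nonzero value has support exactly $T_v$. If none had exponent $\mathbf 1_{T_v}$, then $C=O(t^{|T_v|+1})$ as $t\to0$, a contradiction. Fix such a tree $\pi_v$ for each $v$.

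A node of $\pi_v$ splits $\mathbf 1_{T_v}$ as $x+y$, where $x$ is the exponent of its subtree. Record the pair $(x,y)$ at the corresponding gate. Suppose $(x,y)$ and $(x',y')$ are recorded at one gate, from $\pi_v$ and $\pi_{v'}$. Exchanging the subtrees gives parse trees with exponents $x+y'$ and $x'+y$. The Sidon property applies to their supports. It shows that both exponents are $0/1$ vectors and that $x+y'$ equals $x+y$ or $x'+y'$. So $y=y'$ or $x=x'$.

Call a gate \emph{rigid} if all pairs recorded there have the same $x$. At a non-rigid gate, all pairs have the same $y$: two pairs with different $x$ share $y$, and any third pair differs in $x$ from one of them. The inputs are rigid and the output is not. So each $\pi_v$ has a node at a non-rigid gate whose children in $\pi_v$ are all at rigid gates. That gate determines $y$. Together with the choice of child, if it is a sum, it also determines $x$, and hence $v$. Therefore $C$ has at least $|V|/2$ gates.

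\medskip\noindent
\textbf{Part 2.} For $v,v'\in V$, delete the points of $T_v$ from families $1,\dots,d$, and the points of $T_{v'}$ from the other families. Let $E(v,v')$ be $1$ if the remaining set is separable, and $0$ otherwise. Evaluating the assumed formula at the corresponding $0/1$ probabilities shows that the matrix $E$ has rank at most $J$. Also $E(v,v)=1$.

Start from the coefficients $\lambda=(K,1,\dots,1)$ of~\eqref{eq:dep}. Any small change of $\lambda_1,\dots,\lambda_d$ can be compensated in $\lambda_{d+1},\dots,\lambda_{2d}$, keeping all coefficients positive and $\sum_{j=0}^K\lambda_ja_j=0$. The vector $\phi=\sum_{j=1}^d\lambda_ja_j$ then ranges over an open set. So we may assume that $v\mapsto\phi\cdot v$ is injective on $V$. If $E(v,v')=1$ and $z$ solves the remaining constraints, then
\[
0=\sum_{j=0}^K\lambda_j\,a_j\cdot z\ \ge\ \phi\cdot v-\phi\cdot v'.
\]
Ordered by $\phi$, the matrix $E$ is triangular with unit diagonal. Hence $J\ge|V|$.

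\subsection{Proof of Theorem~\ref{thm:ov}}
Let the sets be $V_0,\dots,V_{d-1}$. Split $V_0$ into $O(M^{1-\alpha})$ parts of size at most $\lceil M^\alpha\rceil$, and treat each part separately. So assume $|V_0|=n_0\le\lceil M^\alpha\rceil$. Number the vectors of $V_i$ as $v_{i,0},v_{i,1},\dots$.

Use the frame consisting of $e_0$ and all $e_0\pm e_i$, with $H=2M$. The table $f$ of $e_0+e_i$ is the indicator of $\{0,\dots,M-1\}$, and the other tables $f$ equal $1$. Put $y_0=z_0$ and $y_i=z_0+z_i$. The vectors $z$ that can contribute then correspond bijectively to the index tuples $(y_0,\dots,y_{d-1})$, since $|z_0-z_i|=|2y_0-y_i|\le H$ for every such tuple.

For each coordinate $c$, let the table $g_c$ of $e_0$ be $y\mapsto1-v_{0,y}[c]$, and that of $e_0+e_i$ be $y\mapsto1-v_{i,y}[c]$. All remaining entries are $0$. The ridge sum is
\[
Z=\sum_{y_0,\dots,y_{d-1}}\ \prod_{c=1}^m\ \sum_{i=0}^{d-1}\big(1-v_{i,y_i}[c]\big).
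\]
Its terms are nonnegative, and a term is positive iff its tuple is orthogonal. So it suffices to compute $Z$.

Apply Theorem~\ref{thm:ridge} with $N=6(m+1)KH=O(mM)$ and $n=\lceil N^\alpha\rceil\ge n_0$. With the fast algorithm, one part takes $M^{\kappa-\varepsilon}(m+\log M)^{O(1)}$ time. Multiplying by the number of parts proves the first claim. For $\alpha=0$, an instance of $(d-1)$-OV is a single part, in which $V_0$ consists of the all-ones vector. This proves the second claim.

\subsection{Proof of Theorem~\ref{thm:esm}}
Take $\alpha=1$ in the preceding proofs. They use the fast algorithm only to approximate the values $F(t)$ of Appendix~\ref{app:ridge} up to error $2^{-b}$. We obtain each such value from two ESM computations, with at most $2N$ blue locations and $O(b)$-bit numbers. We may assume that $b\ge\log(\Delta N)$.

In that experiment, let $X$ be the value of $\env$ at the highest blue levels, and let $R=r+\theta$. Then $F(t)=\Pr[X<R]$, and always $|X-R|\ge\theta$. For $u\in\{0,\theta/2\}$, replace the red points by \emph{blue} points at heights $r+\theta+u$ on the $x_d$-axis, for $0\le r<n_0$, with probabilities $1/(r+1)$. The highest one present has the law of $R+u$. These points form a new family with frame vector $e_0$. By~\eqref{eq:env} for the enlarged frame, the top of the blue hull on the axis has height
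\[
T_u=\max\{X,R+u\}.
\]
The difference $T_{\theta/2}-T_0$ is $\theta/2$ when $X<R$, and $0$ otherwise. Hence
\[
F(t)=\frac2\theta\big(\mathbb E\,T_{\theta/2}-\mathbb E\,T_0\big).
\]
It suffices to find each expectation up to error $\xi=\theta2^{-b}/4$.

Let $U=H+n_0+1$, so that $0<T_u<U$ and all levels have absolute value at most $U$. Multiply the last coordinate of every blue point by a small $\zeta>0$. Add the red point $q=(0,\dots,0,\zeta U)$ with probability $1$. Let $\mathit{dist}$ be the distance from $q$ to the blue hull in a given outcome. Measuring along the axis gives $\mathit{dist}\le\zeta(U-T_u)$.

For a lower bound, choose a minimizer $z$ in~\eqref{eq:env} that is a vertex of the feasible region. Then $z_0=T_u$, and $|z_i|\le\Delta U$ by Cramer's rule. The flattened hull lies on or below the hyperplane $\zeta z$, so
\[
\mathit{dist}\ \ge\ \frac{\zeta(U-T_u)}{\sqrt{1+d\zeta^2\Delta^2U^2}}.
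\]
Thus $\mathit{dist}/\zeta$ differs from $U-T_u$ by at most $d\zeta^2\Delta^2U^3$. This is at most $\xi/3$ for a suitable power of two $\zeta=2^{-O(b)}$.

Use Lemma~\ref{lem:pert}, with a larger bit parameter, to reach general position while moving every point by at most $\zeta\xi/6$. This changes $\mathit{dist}/\zeta$ by at most $\xi/3$. The ESM is $\frac12\mathbb E\,\mathit{dist}$. Knowing it up to error $\zeta\xi/6=2^{-O(b)}$ therefore gives $\mathbb E\,T_u$ up to error $\xi$, as required.

\end{document}
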